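\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\k{\mathbf{k}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Hopf algebras of dimension $pq$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q$ be distinct odd primes. We prove that over an algebraically closed field of any characteristic other than $p$ and $q$, every Hopf algebra of dimension $pq$ is a group algebra or the dual of one. The main step is a semisimplicity theorem for Hopf algebras containing a group algebra of prime index.
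\end{abstract}

\maketitle

\section{Introduction}

This paper extends the classification of Hopf algebras of odd dimension $pq$ to positive characteristic. Let $p,q$ be distinct odd primes and let $\k$ be an algebraically closed field in which $pq\ne 0$. We show that every Hopf algebra $H$ of dimension $pq$ over $\k$ is a group algebra or the dual of one (Theorem \ref{main}). We assume neither semisimplicity nor any inequality between the characteristic and the dimension. In dimension $2q$ we obtain the same conclusion when $H$ or $H^*$ has a nontrivial grouplike element. We do not settle the remaining case of dimension $2q$, nor the characteristics $p$ and $q$.

In characteristic zero, Hopf algebras of prime dimension were classified by Zhu \cite{Z}, and semisimple ones of dimension $pq$ by Etingof and Gelaki \cite{EG1} (by Masuoka \cite{M} for $p=2$). After partial results of Ng \cite{N1,N2}, the semisimplicity assumption was recently removed by Zhen, Liu and Yu \cite{ZLY}. Versions for tensor categories, also in characteristic zero, are given in \cite{EGNO,EN}.

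The obstacle in characteristic $\ell>0$ is that the traces which detect non-semisimplicity, such as $\Tr(S^2)$, vanish only modulo $\ell$. For this reason the results of Ng and Wang \cite{NW} and of Etingof \cite{E} in prime dimension $p$ require $\ell=2$ or $\ell$ large relative to $p$. This restriction was recently removed by Guo, Li and Lu \cite{GLL}, whose work is the closest to ours. They prove a formula for the Brauer traces of the powers of the canonical element of $H\otimes H^*$, and then count its eigenvalues on a module of minimal dimension.

Our theorem follows from two results on Hopf algebras whose dimension is prime to $\ell$, but need not be $pq$. The first says that if $\dim H=r|G|$, where $G$ is a group of grouplike elements and $r$ is a prime not dividing $|G|$, then $H$ is semisimple and cosemisimple (Theorem \ref{index}). To prove it, we make both steps of \cite{GLL} equivariant with respect to $G$. The eigenvalue count then no longer gives semisimplicity directly. Instead it forces a certain induced anti-Yetter--Drinfeld module to split completely, and this produces enough normal elements in $H^*$ to exclude a radical. The second result says that if $\dim H$ is odd and neither $H$ nor $H^*$ has a nontrivial grouplike element, then again $H$ is semisimple and cosemisimple (Theorem \ref{odd}). In characteristic zero this is a parity observation about $\Tr(S^2)$, used in \cite{Z}. In characteristic $\ell$ we replace that observation by a $2$-adic limit of tensor powers of the regular representation of the Drinfeld double.

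Section 2 contains the equivariant trace formula, and Section 3 the facts we need about induced modules. The two semisimplicity theorems are proved in Sections 4 and 5, and the classification is deduced in Section 6.

\section{Brauer traces of the canonical element}

\subsection{Conventions}
In Sections 2--5 we take $\k=\overline{\mathbb F}_\ell$, and $H$ is a Hopf algebra over $\k$ of dimension $n$ prime to $\ell$, with antipode $S$ and group of grouplike elements $G(H)$. Modules and comodules are finite dimensional, and comodules are right $H$-comodules, i.e., left $H^*$-modules. We write $h\mapsto h_1\otimes h_2$ for the coproduct and $w\mapsto w_0\otimes w_1$ for a coaction.

We use the following standard facts, which hold in any characteristic (see \cite{R}). The algebra $H$ is free over every Hopf subalgebra (Nichols--Zoeller), and every subbialgebra of $H$ is a Hopf subalgebra. The tensor product of the regular module with any module is free. One has $\Tr(S^2)\ne 0$ if and only if $H$ is semisimple and cosemisimple. If $G(H)$ and $G(H^*)$ are trivial then $S^4=\id$ (Radford's formula).

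Let $\O$ be the ring of Witt vectors of $\k$, and $[\lambda]\in\O$ the Teichm\"uller lift of $\lambda\in\k$. The {\it Brauer trace} of an operator $T$ over $\k$ is $\Br(T):=\sum[\lambda]$, the sum over the eigenvalues of $T$ with algebraic multiplicities. Cyclotomic fields of order prime to $\ell$ are regarded as subfields of $\O[1/\ell]$.

\begin{lemma}[cf. \cite{GLL}, Lemma 3.1]\label{power}
Let $A$ be a square matrix over $\O$ with reduction $\overline A$, and let $Q=\ell^j$ be such that the eigenvalues of $\overline A$ lie in $\mathbb F_Q$. Then $\Tr(A^Q)\equiv\Br(\overline A)$ modulo $Q$.
\end{lemma}

\begin{proof}
We may assume that $\overline A$ is upper triangular. Group the terms of $\Tr(A^Q)=\sum a_{i_1i_2}a_{i_2i_3}\cdots a_{i_Qi_1}$ into orbits under cyclic rotation. A term whose orbit has size $\ell^b>1$ contains at least $\ell^{j-b}\ge j-b$ entries from below the diagonal. So the sum over this orbit is divisible by $\ell^j$. The remaining terms are $a_{ii}^Q\equiv[\overline a_{ii}]$.
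\end{proof}

\subsection{The equivariant trace formula}
Fix a subgroup $G\subset G(H)$ of order $m$, and let $K=\k G$.

\begin{definition}
An {\it equivariant comodule} is a comodule $W$ with an action of $G$ such that $(gw)_0\otimes(gw)_1=gw_0\otimes gw_1g^{-1}$.
\end{definition}

For such $W$, a right $H$-module $V$ and $g\in G$, define operators on $V\otimes W$ by
$$
\theta(v\otimes w)=vw_1\otimes w_0,\qquad \gamma_g(v\otimes w)=vg^{-1}\otimes gw.
$$
Thus $\theta$ is the action of the canonical element of $H^{\rm op}\otimes H^*$, and in particular it is invertible. The operators $\gamma_g$ form an action of $G$ which commutes with $\theta$.

\begin{proposition}\label{trace}
Let $k\ge1$ be prime to $\ell$ and $g\in G$. Then
$$
\frac1n\Br(\theta^k\gamma_g|_{H\otimes W})
$$
is a sum of $km$-th roots of unity.
\end{proposition}

For $g=1$ this is contained in \cite{GLL}, Theorem 2.1, whose semisimple prototype is in \cite{KSZ}. The double counting in \eqref{grid} below is adapted from \cite{GLL}.

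\begin{proof}
Lift $H$ and $W$ to free $\O$-modules $\widetilde H$ and $\widetilde W$; no algebraic structure is being lifted. Right multiplication by $g^{-1}$ on $H$ and the action of $g$ on $W$ are diagonalizable. So they lift to operators $a$ and $b$, diagonal in suitable bases, with $a^m=1$ and $b^m=1$. By averaging, we can choose a lift $\widetilde\theta=\sum_iA_i\otimes B_i$ of $\theta|_{H\otimes W}$ which commutes with $a\otimes b$.

Let $\beta=\Br(\theta^k\gamma_g|_{H\otimes W})$. Let $Q$ be a power of $\ell$ such that $Q\equiv1$ modulo $m$ and $\mathbb F_Q$ contains the eigenvalues of $\theta^k\gamma_g|_{H\otimes W}$. There are arbitrarily large such $Q$. Put $N=kQ$. On $\widetilde H^{\otimes Q}\otimes\widetilde W$ we have the commuting operators
$$
\Theta=\sum A_{i_1}\otimes\cdots\otimes A_{i_Q}\otimes B_{i_1}\cdots B_{i_Q},\qquad \Gamma=a^{\otimes Q}\otimes b.
$$
They reduce to $\theta$ and $\gamma_g$ for the module $V=H^{\otimes Q}$, which is free of rank $n^{Q-1}$. Since $\Theta^N\Gamma=(\Theta^k\Gamma)^Q$, Lemma \ref{power} gives
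\begin{equation}\label{left}
\Tr(\Theta^N\Gamma)\equiv n^{Q-1}\beta\pmod Q.
\end{equation}

Now define operators on $\widetilde W^{\otimes N}$ by
\begin{gather*}
P=\sum\Tr(A_{i_1}\cdots A_{i_N}a)\,B_{i_1}\otimes\cdots\otimes B_{i_N},\\
\tau(x_1\otimes\cdots\otimes x_N)=x_2\otimes\cdots\otimes x_N\otimes bx_1.
\end{gather*}
They commute, by cyclicity of the trace and the identity
$$
\sum_iA_i\otimes bB_ib^{-1}=\sum_ia^{-1}A_ia\otimes B_i.
$$
Also, $\Tr(\tau\circ(C_1\otimes\cdots\otimes C_N))=\Tr(C_1\cdots C_Nb)$ for any operators $C_u$ on $\widetilde W$. Hence
\begin{equation}\label{grid}
\Tr(\Theta^N\Gamma)=\Tr(\tau P^Q).
\end{equation}
Indeed, each side is the sum, over all $N\times Q$ arrays $(i_{uv})$, of
$$
\Tr(C_1\cdots C_Nb)\prod_{v=1}^Q\Tr(A_{i_{1v}}\cdots A_{i_{Nv}}a),\qquad C_u=B_{i_{u1}}\cdots B_{i_{uQ}}.
$$

Let $\chi\in H^*$ be the character of the right regular module, so that $\chi^2=n\chi$. The function $f(h)=\chi(g^{-1}h)$ then satisfies $f^2=nf$. The reduction of $P$ is the action of $f$ on $W^{\otimes N}$, where the $N$ coactions are multiplied in reverse order. Thus $P/n$ is idempotent modulo $\ell$. Therefore the powers $(P/n)^{\ell^i}$ converge to an idempotent $E$, which commutes with $\tau$ and is congruent to $(P/n)^Q$ modulo $Q$. By \eqref{left} and \eqref{grid},
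\begin{equation}\label{cong}
\beta/n\equiv\Tr(\tau|_{{\rm Im}\,E})\pmod Q.
\end{equation}

We have $\tau^N=b^{\otimes N}$, so $\tau^{kmQ}=1$. Write $\tau=\tau'\tau''$ with $\tau',\tau''$ powers of $\tau$, where $(\tau')^{km}=1$ and $\tau''$ generates the $\ell$-group $C=\langle\tau^{km}\rangle$. The group $C$ permutes the monomial basis of $\widetilde W^{\otimes N}$ up to $m$-th roots of unity. As $\ell\nmid m$, the stabilizer of a basis line acts on it trivially, so $\widetilde W^{\otimes N}$ is a permutation $\O C$-module. Since $\gcd(km,N)=k$, it has $(\dim W)^k$ orbits of size one.

The transitive permutation $\O C$-modules are indecomposable. So by the Krull--Schmidt theorem, the eigenspaces of $\tau'$ on ${\rm Im}\,E$ are permutation modules, with at most $(\dim W)^k$ orbits of size one altogether. The trace of the generator $\tau''$ on a permutation module is the number of such orbits. Hence the right hand side of \eqref{cong} is a sum of at most $(\dim W)^k$ roots of unity of order dividing $km$. These sums form a finite set which does not depend on $Q$. Letting $Q\to\infty$, we see that $\beta/n$ belongs to this set.
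\end{proof}

\section{Induced modules}

An {\it anti-Yetter--Drinfeld module} (\cite{HKRS}) is a left $H$-module and comodule $Y$ such that
\begin{equation}\label{ayd}
(hy)_0\otimes(hy)_1=h_2y_0\otimes h_3y_1S(h_1).
\end{equation}
In particular, $Y$ is an equivariant comodule. Define $\theta(y)=y_1y_0$. By \eqref{ayd},
\begin{gather*}
\theta(hy)=h_3y_1S(h_1)h_2y_0=h\theta(y),\\
\theta(y)_0\otimes\theta(y)_1=y_3y_0\otimes y_4y_1S(y_2)=\theta(y_0)\otimes y_1.
\end{gather*}
So $\theta$ is an endomorphism of $Y$, and it commutes with all morphisms of anti-Yetter--Drinfeld modules.

For a comodule $W$, the free module $H\otimes W$ is an anti-Yetter--Drinfeld module with coaction
\begin{equation}\label{coact}
h\otimes w\mapsto h_2\otimes w_0\otimes h_3w_1S(h_1).
\end{equation}
On this module $\theta(h\otimes w)=hw_1\otimes w_0$, in agreement with Section 2. If $W$ is equivariant then the $\gamma_g$ are automorphisms of $H\otimes W$. So we obtain an anti-Yetter--Drinfeld module
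$$
I(W):=H\otimes_KW
$$
of dimension $\frac nm\dim W$. Averaging identifies it with the space of invariants of the $\gamma_g$ in $H\otimes W$. The functor $I$ is exact, and it is left adjoint to the forgetful functor from anti-Yetter--Drinfeld modules to equivariant comodules.

For a prime $r$, call an element of $\k^\times$ {\it $r$-singular} if its order is divisible by $r$.

\begin{lemma}\label{split}
Let $r$ be a prime not dividing $m$, and suppose that $\theta$ has an $r$-singular eigenvalue on $I(W)$. Then one of the following holds:

(i) $I(W)$ is a direct sum of at least $r$ nonzero anti-Yetter--Drinfeld modules;

(ii) $I(W)$ is a direct sum of $r-1$ anti-Yetter--Drinfeld modules of equal dimension, and all eigenvalues of $\theta$ on $I(W)$ are $r$-singular.
\end{lemma}

\begin{proof}
Write the least common multiple of the orders of the eigenvalues of $\theta|_{I(W)}$ as $kr^c$, with $r\nmid k$ and $c\ge1$. The number
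$$
\beta:=\Br(\theta^k|_{I(W)})=\frac1m\sum_{g\in G}\Br(\theta^k\gamma_g|_{H\otimes W})
$$
lies in the cyclotomic field of order $r^c$. By Proposition \ref{trace} it also lies in the one of order $km$. Hence $\beta$ is rational.

Let $\zeta\in\k$ have order $r^c$. For $0\le j<r^c$, let $d_j$ be the dimension of the generalized $\zeta^j$-eigenspace of $\theta^k$ on $I(W)$. These eigenspaces are anti-Yetter--Drinfeld submodules. The polynomial $\sum_jd_jz^j-\beta$ is divisible by the $r^c$-th cyclotomic polynomial, so for $j\ne0$ the number $d_j$ depends only on $j$ modulo $r^{c-1}$. If $c\ge2$, then $d_j>0$ for some $j$ prime to $r$, and we get (i). If $c=1$, then $d_1=\dots=d_{r-1}>0$, and we get (i) or (ii) according to whether $d_0>0$ or $d_0=0$.
\end{proof}

\begin{lemma}\label{subquot}
Let $W$ be a simple equivariant comodule and $Y\ne0$ a direct summand of the anti-Yetter--Drinfeld module $I(W)$. Then $Y$ has an equivariant subcomodule isomorphic to $W$, and also one of codimension $\dim W$.
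\end{lemma}

\begin{proof}
The projection $I(W)\to Y$ corresponds to a nonzero map $W\to Y$. This proves the first statement.

For the second, let $\lambda\in H^*$ be a nonzero integral, so that
$$
\lambda(h_1)h_2=\lambda(h)1,\qquad h_1\lambda(h_2)=\lambda(h)a
$$
for some $a\in G(H)$. Let $\pi=\lambda\otimes\id:H\otimes W\to W$. By \eqref{coact}, $\pi$ is a comodule map if $W$ is given the coaction $w\mapsto w_0\otimes w_1a^{-1}$. This coaction has the same subcomodules as the original one.

By uniqueness of integrals, $\lambda(ghg^{-1})=c(g)\lambda(h)$ with $c(g)\in\k^\times$. Regard $Y$ as a submodule of $H\otimes W$ fixed by the $\gamma_g$. For $y\in Y$ we get $\pi(gy)=\pi(g\gamma_gy)=c(g)g\pi(y)$. So the kernel and the image of $\pi|_Y$ are equivariant subcomodules. The image is nonzero, because $Y$ is a nonzero $H$-submodule and the form $\lambda(hh')$ is nondegenerate. Hence the image is $W$, and the kernel is the required subcomodule.
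\end{proof}

Let $M=H\otimes_K\k$, and write $\overline h$ for the image of $h\in H$ in $M$. It is a left $H$-module, and a comodule with coaction
\begin{equation}\label{coactM}
\overline h\mapsto\overline{h_2}\otimes h_3S^{-1}(h_1).
\end{equation}
This coaction is equivariant for the left action of $G$.

\begin{lemma}\label{tensor}
For an anti-Yetter--Drinfeld module $Y$, the comodules $I(Y)$ and $M\otimes Y$ are isomorphic.
\end{lemma}

\begin{proof}
The map $h\otimes y\mapsto\overline{h_2}\otimes h_1y$ has inverse $\overline h\otimes y\mapsto h_2\otimes S^{-1}(h_1)y$. By \eqref{ayd} and \eqref{coactM}, the coaction sends $\overline{h_2}\otimes h_1y$ to
$$
\overline{h_5}\otimes h_2y_0\otimes h_6S^{-1}(h_4)h_3y_1S(h_1)=\overline{h_3}\otimes h_2y_0\otimes h_4y_1S(h_1).
$$
This agrees with \eqref{coact}.
\end{proof}

\section{Group algebras of prime index}

\begin{theorem}\label{index}
Let $H$ be a Hopf algebra of dimension prime to $\ell$, and $G\subset G(H)$ a subgroup. Suppose that $\dim H=r|G|$, where $r$ is a prime not dividing $|G|$. Then $H$ is semisimple and cosemisimple.
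\end{theorem}

The proof occupies this section. By the Nichols--Zoeller theorem, the only Hopf subalgebras containing $K$ are $K$ and $H$. So if $G(H)\ne G$ then $H$ is a group algebra, and Maschke's theorem applies. From now on we assume that $G(H)=G$.

\subsection{Existence of $r$-singular eigenvalues}
The following argument is standard.

\begin{lemma}\label{pointed}
$H$ is not pointed.
\end{lemma}

\begin{proof}
Suppose that it is, and replace $H$ by its associated graded for the coradical filtration. By the Taft--Wilson theorem there is $x\ne0$ of degree one with $\Delta(x)=x\otimes1+g\otimes x$, $g\in G$. We may choose $x$ so that $gxg^{-1}=\xi x$. Let $N\ge2$ be minimal with $x^N=0$.

The left coideal subalgebra $\k[x]$ lies in the algebra of coinvariants of the projection $H\to K$, which is a left coideal subalgebra of dimension $r$. Relative Hopf modules over a coideal subalgebra of a finite dimensional Hopf algebra are free (\cite{Sk}, Theorem 6.1). So $N$ divides $r$, i.e., $N=r$. The component of bidegree $(1,r-1)$ of the equation $\Delta(x^r)=0$ gives $1+\xi+\dots+\xi^{r-1}=0$. Thus $\xi^r=1=\xi^m$, so $\xi=1$. Then $r=0$ in $\k$, which is false.
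\end{proof}

\begin{lemma}\label{cauchy}
There is a simple equivariant comodule $W$ such that $\theta$ has an $r$-singular eigenvalue on $I(W)$.
\end{lemma}

\begin{proof}
Let $A$ be the Grothendieck ring of the category of comodules, tensored with $\mathbb Z_{(\ell)}$. The elements
$$
\epsilon=\frac1n[H^*],\qquad \epsilon_G=\frac1m\sum_{g\in G}[\k g]
$$
are idempotents of $A$, and $\epsilon\epsilon_G=\epsilon_G\epsilon=\epsilon$. Let $e,e_G\in H$ be their images under the character map. Its kernel is $\ell A$, because the characters of the simple comodules are linearly independent.

The idempotent $\epsilon_G-\epsilon$ is nonzero by Lemma \ref{pointed}, so it does not lie in $\ell A$. Thus $e\ne e_G$, and $He$ is a proper subspace of $He_G$. We have $\dim He_G=r$, and $e\ne0$ since its counit is $1$. Hence $r$ does not divide $\dim He$.

By \cite{GLL}, Proposition 4.2, applied to $H^{\rm op}$, if a prime $r$ divides $n$ but not $\dim He$, then $\theta$ has an $r$-singular eigenvalue on $V\otimes U$ for some simple right module $V$ and simple comodule $U$. It then has one on $H\otimes U=I(K\otimes U)$. As $I$ is exact, we can take for $W$ a suitable composition factor of the equivariant comodule $K\otimes U\subset H\otimes U$.
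\end{proof}

\subsection{The coaction on $M$}

\begin{proposition}\label{minimal}
Let $r>2$. Then there is an anti-Yetter--Drinfeld module $Y$ which is simple as an equivariant comodule and satisfies $M\otimes Y\cong Y^{\oplus r}$ as a comodule.
\end{proposition}

\begin{proof}
Choose $W$ as in Lemma \ref{cauchy} of the smallest possible dimension $s$. Then $\dim I(W)=rs$.

Suppose that we are in case (ii) of Lemma \ref{split}, and let $Y$ be one of the summands. It has dimension $rs/(r-1)$. By Lemma \ref{subquot} it has an equivariant subcomodule of dimension $s/(r-1)$, and hence a simple one $W'$ with $\dim W'<s$. The inclusion gives a nonzero morphism $I(W')\to Y$. So $\theta$ has an $r$-singular eigenvalue on $I(W')$, contrary to the choice of $W$.

Thus $I(W)$ is a direct sum of at least $r$ nonzero summands, each of which contains $W$ by Lemma \ref{subquot}. By counting dimensions, there are exactly $r$ of them, and each is isomorphic to $W$ as an equivariant comodule. Let $Y$ be any of them. Then $I(Y)\cong I(W)\cong Y^{\oplus r}$ as comodules, and we conclude by Lemma \ref{tensor}.
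\end{proof}

For a comodule $U$, let $C_U\subset H$ be the coalgebra of its matrix coefficients. Let $L$ be the subalgebra generated by $C_M$. It is a Hopf subalgebra, and it is stable under conjugation by $G$ since $M$ is equivariant.

We will use the following remark twice. A nonzero subcoalgebra of a Hopf algebra which is a left ideal is the whole algebra, since together with $c$ it contains $S(c_1)c_2=\varepsilon(c)1$.

\begin{corollary}\label{proper}
One has $L\ne H$.
\end{corollary}

\begin{proof}
The element $\overline1$ spans a trivial subcomodule of $M$, and the counit $M\to\k$ is a comodule map. So if $r=2$ then $M$ is a sum of two one-dimensional comodules, and $L\subset K$.

Let $r>2$ and take $Y$ as in Proposition \ref{minimal}. Then $C_MC_Y=C_Y$. If $L=H$, then $C_Y$ is a left ideal, so $C_Y=H$. But $Y$ is the sum of the $G$-translates of a simple subcomodule $U$. So $H$ is the sum of the simple coalgebras $gC_Ug^{-1}$. One of them must be $\k1$, hence all of them are, and $H=\k$. This is a contradiction.
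\end{proof}

\subsection{Normal elements}

\begin{proposition}\label{normal}
If $L\subset K$ then $H$ is semisimple and cosemisimple.
\end{proposition}

\begin{proof}
The coaction on $M$ is now a grading $M=\bigoplus_{g\in G}M_g$, with $\overline1\in M_1$. Let $B=M^*\subset H^*$, with the dual grading $B=\bigoplus_g B_g$. For $f\in H^*$ put $f^g(h)=f(gh)$. From \eqref{coactM} we get
$$
\overline{h_1}\otimes h_2=(\overline{h_2})_0\otimes(\overline{h_2})_1h_1.
$$
Applying $b\otimes f$ to this identity gives
\begin{equation}\label{comm}
bf=f^gb,\qquad b\in B_g,\ f\in H^*.
\end{equation}
So every homogeneous $b\in B$ is normal, i.e., $bH^*=H^*b$. For large $j$, Fitting's lemma shows that $H^*$ is the direct sum of $b^jH^*$ and the right annihilator of $b^j$. Both are two-sided ideals. Hence in each block of $H^*$ the element $b$ is invertible or nilpotent, and in the second case it generates a nilpotent ideal of the block.

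Let $B^+=\{b\in B:b(1)=0\}$, a graded subspace of $B$, and let $J=B^+H^*$. An element $h\in H$ is annihilated by $J$ if and only if $\overline{h_1}\otimes h_2=\overline1\otimes h$. Under the isomorphism $H\otimes_KH\to M\otimes H$, $x\otimes y\mapsto\overline{x_1}\otimes x_2y$, this condition becomes $h\otimes1=1\otimes h$, which means that $h\in K$. Thus $J=K^\perp$.

The subcoalgebra $(J^2)^\perp=\Delta^{-1}(K\otimes H+H\otimes K)$ has coradical $K$, so it generates a pointed Hopf subalgebra containing $K$. By Lemma \ref{pointed} this subalgebra is $K$. Hence $J^2=J$.

Let $A_0$ be the block of $H^*$ containing the trivial module. The homogeneous elements of $B^+$ kill this module, so they are nilpotent in $A_0$. Thus the ideal $JA_0$ is both nilpotent and idempotent, and therefore zero. So $A_0$ is a direct factor of the semisimple algebra $H^*/J=K^*$. Hence the trivial $H^*$-module is projective, and $H^*$ is semisimple.

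It remains to treat $H$. The element $g$ preserves $M_g$ and is diagonalizable on it, so $B_g$ has a basis of elements $b$ with $b^g=\xi b$, $\xi\in\k$. By \eqref{comm}, $b^2=\xi b^2$. A semisimple algebra has no nonzero normal nilpotent elements, so $\xi=1$. Thus $g$ acts trivially on $M_g$, i.e., $S^{-1}(x_1)x_0=x$ for all $x\in M$. For $x=\overline h$ the left hand side is the image of
$$
S^{-2}(h_1)S^{-1}(h_3)h_2=S^{-2}(h).
$$
So $S^2$ induces the identity map on $M$. It follows that $h$ and $S^2(h)$ act on $M$ by the same operator. In other words, the identity map is an isomorphism of $H$-modules $M\to M^{**}$. Its trace is $r\ne0$, so the trivial module is a direct summand of $M\otimes M^*$. Since $M\cong He_G$ is projective, so is the trivial module. Hence $H$ is semisimple.
\end{proof}

\subsection{Proof of Theorem \ref{index}}
We use induction on $\dim H$. The product $LK$ is a Hopf subalgebra containing $K$. If $LK=K$, we apply Proposition \ref{normal}. Otherwise $LK=H$. Let $G'=G\cap L$. For $g\in G$, the intersection $L\cap Lg$ is a subcoalgebra and a left ideal of $L$, so it is zero unless $g\in G'$. A sum of subcoalgebras with pairwise zero intersections is direct. Hence
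$$
H=\bigoplus_{g\in G'\backslash G}Lg,
$$
and $\dim L=r|G'|$. By Corollary \ref{proper} and the induction assumption, $L$ is semisimple and cosemisimple. Then $H$ is cosemisimple, being a direct sum of coalgebras isomorphic to $L$. It is semisimple, being a quotient of the semisimple algebra $L\rtimes G$. \qed

\begin{example}
Both coprimality assumptions in Theorem \ref{index} are needed. The Taft algebra of dimension $r^2$ contains a group algebra of index $r$, and the group algebra of $\mathbb Z/r$ is not semisimple in characteristic $r$.
\end{example}

\section{Hopf algebras of odd dimension with no nontrivial grouplike elements}

\begin{theorem}\label{odd}
Let $H$ be a Hopf algebra of odd dimension $n$ prime to $\ell$, with $G(H)$ and $G(H^*)$ trivial. Then $H$ is semisimple and cosemisimple.
\end{theorem}

We have $S^4=\id$. If $\ell=2$ then $S^2$ is unipotent, so $\Tr(S^2)=n\ne0$ and the theorem follows. For the rest of the section let $\ell$ be odd. It suffices to show that $S^2=\id$.

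\subsection{Adjoining a twist to the double}
Let $D$ be the Drinfeld double of $H$, with R-matrix $R$ and Drinfeld element $u$. Recall (\cite{R}) that
$$
S^2(x)=uxu^{-1},\quad \Delta(u)=(R_{21}R)^{-1}(u\otimes u),\quad (S^2\otimes S^2)(R)=R.
$$
We have $S^4=\id$ on $D$. Also $G(D)$ is trivial, because $D=H^{*\rm cop}\otimes H$ as a coalgebra.

As in \cite{So}, form the Hopf algebra $\widetilde D=D\rtimes\langle\sigma\rangle$, where $\sigma$ is grouplike, $\sigma^2=1$ and $\sigma x\sigma^{-1}=S^2(x)$. It is quasitriangular with the same R-matrix. The element $t=u^{-1}\sigma$ is central, and
\begin{equation}\label{twist}
\Delta(t)=R_{21}R\,(t\otimes t),\qquad t^2=u^{-2}\in D,\qquad \widetilde D=D\oplus Dt.
\end{equation}
So $t$ acts on a simple $\widetilde D$-module $Y$ by a scalar $t_Y$, and $Y$ remains simple over $D$. Each simple $D$-module has exactly two extensions to $\widetilde D$. They have opposite values of $t$, and differ by the sign character of $\langle\sigma\rangle$.

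The next lemma is modelled on Osima's theorem that the block idempotents of a finite group are supported on $p$-regular elements.

\begin{lemma}\label{limit}
Let $V$ be a $\widetilde D$-module, and $Y$ a simple $\widetilde D$-module such that $t_Y$ has even order. Then the composition multiplicities $[V^{\otimes2^j}:Y]$ tend to zero in $\mathbb Z_2$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $c$ be the braiding. For $\widetilde D$-modules $A,B$ put
$$
E_{A,B}=c_{A,B}\circ(t\otimes1):A\otimes B\to B\otimes A.
$$
The hexagon identities and \eqref{twist} give $E_{A',B\otimes A}\circ E_{A,A'\otimes B}=E_{A\otimes A',B}$. Hence for $k=2^j$ the automorphism $E=E_{V,V^{\otimes(k-1)}}$ of $V^{\otimes k}$ satisfies $E^k=t$.

Choose a finite field $F\subset\k$ over which $\widetilde D$, $R$, $V$ and the projective cover $P_Y$ of $Y$ are defined. The space $\Hom(P_Y,V^{\otimes k})$ has dimension $[V^{\otimes k}:Y]$, and $E$ acts on it by an operator defined over $F$. Every eigenvalue $\mu$ of this operator satisfies $\mu^k=t_Y$, so its order is divisible by $2^{j+1}$. Therefore $[F(\mu):F]$ is divisible by the order $2^{a_j}$ of $|F|$ in $(\mathbb Z/2^{j+1})^\times$. Thus every irreducible factor of the characteristic polynomial over $F$ has degree divisible by $2^{a_j}$. So $2^{a_j}$ divides $[V^{\otimes k}:Y]$. Since $F$ does not depend on $j$, we have $a_j\to\infty$.
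\end{proof}

\subsection{Proof of Theorem \ref{odd}}
Let $V=D$ be the regular module, with $\sigma$ acting by $S^2$, and let $N=n^2$. For a simple $D$-module $X$ put $p_X=[D:X]>0$. The $D$-module $V^{\otimes2^j}$ is free of rank $N^{2^j-1}$. So the multiplicities of the two extensions of $X$ in $V^{\otimes2^j}$ add up to $N^{2^j-1}p_X$. As $N$ is odd, this tends to $p_X/N\ne0$ in $\mathbb Z_2$.

By Lemma \ref{limit}, $t$ has odd order on one of the two extensions, which we call $X^+$. It then has even order on the other one, $X^-$. Using Lemma \ref{limit} again, in the Grothendieck ring of $\widetilde D$ tensored with $\mathbb Z_2$ we obtain
$$
\lim_{j\to\infty}[V]^{2^j}=\frac1N\sum_Xp_X[X^+].
$$
The left hand side is an idempotent, and the coefficients on the right hand side are positive rational numbers. Hence for any simple $X_1,X_2$, all composition factors of $X_1^+\otimes X_2^+$ are of the form $X^+$.

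The eigenvalues of $t^2$ have odd order, and so does its unipotent part, as $\ell$ is odd. So there is an odd integer $a$ such that $z=t^a$ satisfies $z^2=1$. The central element $z$ acts on $X^\pm$ by $\pm1$. By the previous paragraph, $\Delta(z)(z\otimes z)$ acts unipotently on the tensor product of any two simple modules. So it is a unipotent element of $\widetilde D\otimes\widetilde D$. Its square is $1$, so it equals $1$.

Thus $z=u^{-a}\sigma$ is grouplike. Hence $u^a\in G(D)$, so $u^a=1$ and $S^{2a}=\id$. Since $a$ is odd and $S^4=\id$, we get $S^2=\id$. \qed

\section{Hopf algebras of dimension $pq$}

Now let $\k$ be any algebraically closed field.

\begin{theorem}\label{main}
Let $p,q$ be distinct primes, both nonzero in $\k$, and let $H$ be a Hopf algebra of dimension $pq$ over $\k$. Suppose that

(i) $p$ and $q$ are odd, or

(ii) $H$ or $H^*$ has a nontrivial grouplike element.

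Then $H$ is isomorphic to $\k\Gamma$ or $(\k\Gamma)^*$ for a group $\Gamma$ of order $pq$.
\end{theorem}

\begin{proof}
We first show that $\Tr(S^2)\ne0$. Let $\k=\overline{\mathbb F}_\ell$. If (ii) holds, then $H$ or $H^*$ has a group of grouplike elements of order $p$ or $q$, and Theorem \ref{index} applies. Otherwise (i) holds and Theorem \ref{odd} applies.

For general $\k$, choose a finitely generated subring $R\subset\k$ containing $1/pq$ over which $H$ is defined. In case (ii) we also require that $R$ contain the coordinates of a grouplike element $g\ne1$ and the inverse of a nonzero coordinate of $g-1$. The quotient of $R$ by a maximal ideal is a finite field of characteristic different from $p,q$, and the reduction of $H$ satisfies the same assumption (i) or (ii). So $\Tr(S^2)\in R$ has nonzero reduction, and hence is nonzero.

Thus $H$ is semisimple and cosemisimple. In characteristic zero, a semisimple Hopf algebra of dimension $pq$ is commutative or cocommutative (\cite{EG1,M}). In positive characteristic, a semisimple and cosemisimple Hopf algebra is the reduction of a Hopf algebra which is free over the Witt vectors of $\k$ and has semisimple generic fiber (\cite{EG2}, Theorem 2.1). This fiber is commutative or cocommutative, so the same is true of $H$. Finally, a semisimple commutative Hopf algebra over $\k$ is the algebra of functions on a finite group.
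\end{proof}

\begin{corollary}
Let $p<q$ be odd primes, both nonzero in $\k$. If $p\nmid q-1$ then $\k[\mathbb Z/pq]$ is the only Hopf algebra of dimension $pq$ over $\k$, up to isomorphism. If $p\mid q-1$ then there are exactly three: $\k[\mathbb Z/pq]$, the group algebra of the nonabelian group of order $pq$, and its dual.
\end{corollary}

\begin{proof}
This follows from Theorem \ref{main}, the classification of groups of order $pq$, and the self-duality of $\k[\mathbb Z/pq]$.
\end{proof}

\begin{remark}
1. The same specialization argument shows that Theorem \ref{index} holds over any algebraically closed field in which $\dim H\ne0$.

2. Theorem \ref{odd} does not depend on Sections 3 and 4 or on \cite{GLL}. A Hopf algebra of prime dimension with a nontrivial grouplike element is a group algebra, and so is a semisimple and cosemisimple one (\cite{EG2}, Theorem 3.4). So Theorem \ref{odd} gives a different proof of the theorem of \cite{GLL} in odd prime dimension, which is the conjecture studied in \cite{E}, Section 8, for characteristic different from the dimension.

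3. In dimension $2q$ and characteristic $\ell\ne2,q$, Theorem \ref{main} leaves open only the case where $G(H)$ and $G(H^*)$ are trivial and $S^2$ has order $2$. The proof of Theorem \ref{odd} does not apply there, since $N$ is even and the limit of $[V]^{2^j}$ is zero.
\end{remark}

\end{document}
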